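# When Does Abduction Become Easier? Complete Classifications over All Finite Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abduction asks for a consistent set of hypotheses that entails given observations. The complexity of deciding whether an explanation exists has been classified for Boolean constraint languages. For cardinality-minimal explanations, only particular fragments such as Horn, Krom and affine formulas have been treated. We classify both tasks for every finite constraint language over every finite domain. Existence is in P, NP-complete or $\Sigma_2\mathrm P$-complete. Relevance of a hypothesis to a cardinality-minimal explanation is in P, $\Theta_2\mathrm P$-complete or $\Theta_3\mathrm P$-complete. In both cases the polynomial languages are those with a conservative Pixley polymorphism. We also determine how the frontier moves when hypotheses are symmetric and, for languages with constants, when the number of observations is bounded. It is then given by Mal'tsev, edge and near-unanimity polymorphisms. As an application we obtain a trichotomy for closed-world inference from default values.

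## 1. Introduction

Schaefer's theorem [28] identifies the syntactic restrictions that make SAT tractable, and the theorem of Bulatov [7] and Zhuk [32] does the same over any finite domain. Many reasoning tasks in AI are built on satisfiability and are harder than it. For them one would like an equally general answer: which restrictions lower the complexity, and by how much? We give such an answer for logic-based abduction.

An abduction problem consists of a theory, hypotheses and manifestations. An explanation is a set of hypotheses that is consistent with the theory and entails the manifestations. Eiter and Gottlob [14] showed that the existence of an explanation is $\Sigma_2\mathrm P$-complete. Minimality adds a further source of complexity: deciding whether a hypothesis occurs in a cardinality-minimal explanation is $\Theta_3\mathrm P$-complete.

For Boolean languages, the existence problem was classified by Creignou and Zanuttini [11] and by Nordh and Zanuttini [25, 26]. Less is known about cardinality-minimal explanations. Creignou, Pichler and Woltran [10] proved that relevance remains $\Theta_2\mathrm P$-complete for theories that are both Horn and Krom, and they raised the question of the exact tractability frontier. Creignou, Olive and Schmidt [9] added the affine case. Multi-valued theories are common in applications such as configuration [1], but we know of no classification of abduction over more than two values.

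The Boolean classifications inspect Post's lattice, which has no usable counterpart on larger domains. We instead extract each hardness gadget from the failure of an identity. The closest precedent is the work of Bova, Chen and Valeriote [6] on comparing primitive positive formulas. Our Lemma 5.5 is a two-valued form of their pentagons.

Our **main results** are the following.

- *Complete classification.* In Section 4 we prove trichotomies for existence and for cardinality-minimal relevance, for all languages over all finite domains. The first extends the theorem of [25]. The second is new already for two values. The base reductions are prepared in Section 3.
- *Symmetric hypotheses.* If the abducible variables may take any value, existence is tractable for languages with both a Mal'tsev and a conservative Siggers polymorphism, and hard otherwise (Section 5).
- *Few manifestations.* For languages with constants and boundedly many manifestations, the frontier is an edge polymorphism for symmetric existence, and a near-unanimity polymorphism for relevance (Section 5). So Krom theories do become easy in this setting, and we identify all languages that share this behaviour.
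- *Application.* Section 6 gives a P / coNP / $\Pi_2\mathrm P$ trichotomy for closed-world inference.

## 2. Preliminaries

**Constraint languages.** Fix a finite domain $D$ with $|D|\ge2$. A *constraint language* $\Gamma$ is a finite set of relations on $D$. A *$\Gamma$-formula* is a conjunction of constraints $R(x_1,\dots,x_n)$ with $R\in\Gamma$. An *atom* is a condition $x=a$ with $a\in D$. We say that $\Gamma$ *contains the constants* if $\{a\}\in\Gamma$ for all $a\in D$. A nonempty relation is *definable* if it is expressed by an existentially quantified conjunction of $\Gamma$-constraints, atoms and equalities.

**Abduction.** An *abduction problem* over $\Gamma$ is a tuple $\mathcal P=\langle V,H,M,T\rangle$. The theory $T$ is a $\Gamma$-formula over the variables $V$. The set $H$ of *hypotheses* consists of atoms. The set $M$ of *manifestations* consists of conditions $x\in L$ with $L\subseteq D$; each is a conjunction of negated atoms. A *solution* is a set $S\subseteq H$ such that $T\wedge S$ is satisfiable and entails $M$.

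> *Problem:* Solvability$(\Gamma)$
> *Input:* An abduction problem $\mathcal P$ over $\Gamma$.
> *Question:* Does $\mathcal P$ have a solution?

> *Problem:* $\le$-Relevance$(\Gamma)$
> *Input:* An abduction problem $\mathcal P$ over $\Gamma$ and $h\in H$.
> *Question:* Is $h$ *relevant*, that is, contained in a solution of minimum cardinality?

For $D=\{0,1\}$, hypotheses and manifestations are literals, as in [25]; in [10, 14] they are positive literals. We call $\mathcal P$ *symmetric* if $H$ consists of all atoms on some set $Y\subseteq V$. The restriction of Solvability to such inputs is Sym-Solvability. A subscript $k$ restricts a problem to $|M|\le k$.

**Complexity classes.** The class $\Theta_{i+1}\mathrm P$ consists of the problems solvable in polynomial time with $O(\log n)$ calls to a $\Sigma_i\mathrm P$ oracle. Reductions are polynomial-time many-one.

**Polymorphisms.** A *polymorphism* of $\Gamma$ is an operation on $D$ that preserves each relation of $\Gamma$ when applied coordinatewise. It is *idempotent* if $f(x,\dots,x)=x$, and *conservative* if it always returns one of its arguments. We use the following types.

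- *Mal'tsev:* $f(x,y,y)=f(y,y,x)=x$.
- *Pixley:* Mal'tsev, and $f(x,y,x)=x$.
- *Near-unanimity (NU):* the arity is at least 3, and $f$ returns $x$ whenever at most one argument differs from $x$. A ternary NU operation is a *majority*.
- *Siggers:* $f(r,a,r,e)=f(a,r,e,a)$.

A language has an *edge* polymorphism, or equivalently few subpowers [4], if and only if for some $r\ge1$ it has a polymorphism of arity $r+4$ satisfying

$$f(x,x,y,z,y,\dots,y)=y,\qquad f(y,x,x,y,\,y,\dots,z,\dots,y)=y, \tag{1}$$

where in the second identity $z$ occupies any one of the last $r$ places [22]. A Mal'tsev or NU polymorphism yields an edge polymorphism, and an edge polymorphism yields an idempotent Siggers polymorphism.

We rely on the following known results.

**(K1)** A nonempty relation is definable if and only if all idempotent polymorphisms preserve it [5, 16]. Hence any nonempty set of tuples *generates* a definable relation, obtained by applying these polymorphisms to it.

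**(K2)** If $\Gamma$ has an idempotent Siggers polymorphism, satisfiability of $\Gamma$-formulas conjoined with atoms is in P. Satisfiability of $\Gamma$-formulas conjoined with arbitrary unary constraints is in P if $\Gamma$ has a conservative Siggers polymorphism, and NP-complete otherwise [7, 32].

**(K3)** If $\Gamma$ has no idempotent Siggers polymorphism, there are $B\subseteq D$ and a surjection $\pi:B\to\{0,1\}$ such that the preimage of every nonempty Boolean relation is definable [8, 21].

**(K4)** If $\Gamma$ has an NU polymorphism of arity $r+1$, every definable relation is the conjunction of its projections on at most $r$ coordinates [2].

**(K5)** A Pixley polymorphism yields a majority polymorphism. So do a Mal'tsev and an NU polymorphism together [23, 27].

**(K6)** Suppose that $\Gamma$ has 4-ary polymorphisms $m_0,\dots,m_n$, where $m_0$ and $m_n$ are the first and last projections, such that

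- $m_i(x,y,y,x)=x$ for all $i$,
- $m_i(x,x,u,u)=m_{i+1}(x,x,u,u)$ for even $i$,
- $m_i(x,y,y,u)=m_{i+1}(x,y,y,u)$ for odd $i$.

Then $\Gamma$ has an edge polymorphism. These are Day's identities for congruence modularity [12], and the implication is Barto's theorem [3].

**(K7)** Suppose that $\Gamma$ has an edge polymorphism but no NU polymorphism. Then there are a prime $q$, a nonzero finite $\mathbb Z_q$-vector space $U$, a set $B\subseteq D$ and a surjection $\pi:B\to U$ with the following property. For every satisfiable equation $\sum c_ix_i=u$ with $c_i\in\mathbb Z_q$ and $u\in U$, the preimage of its solution set is definable. Indeed, the idempotent polymorphisms generate a congruence modular variety that is not congruence distributive [4]. This variety therefore admits the affine type and omits the unary type [18], so some quotient of a subalgebra is strictly simple and affine [29, 30].

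## 3. $\Theta_2\mathrm P$- and $\Theta_3\mathrm P$-hard base problems

Hardness is easiest to prove with definable relations. We call an abduction problem *extended* if its theory uses relations from some fixed finite set of definable relations. The atoms in their definitions must be simulated by extra hypotheses, which perturbs the sizes of solutions. We therefore call $h$ *decisive* if the solutions of size at most $\mathrm{opt}+|D|$ either all contain $h$ or all avoid it. Here $\mathrm{opt}$ is the least size of a solution.

**Lemma 3.1.** *An extended problem can be transformed in polynomial time into a problem over $\Gamma$, preserving solvability, symmetry, and the relevance of a decisive hypothesis. If $\Gamma$ contains the constants, the relevance of every hypothesis is preserved and no manifestation is added.*

*Proof.* Replace each constraint by its definition, using fresh variables for the quantified ones. The solutions are unchanged. The theory now consists of $\Gamma$-constraints, atoms and equalities.

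If $\Gamma$ contains the constants, the atoms are already $\Gamma$-constraints. Otherwise introduce a variable $z_a$ for each $a\in D$, and replace each atom $x=a$ of the theory by $x=z_a$. Add the manifestations $z_a\in\{a\}$ and the hypotheses $z_a=a$ (all atoms on $z_a$ in the symmetric case).

An old solution together with the $|D|$ atoms $z_a=a$ is a new solution. Conversely, a new solution forces $z_a=a$ for all $a$, so its old hypotheses form an old solution. Thus solvability is preserved, and the old part of a minimum new solution has size at most $\mathrm{opt}+|D|$. A decisive hypothesis is therefore relevant afterwards exactly when it was relevant before.

Finally, remove the equalities by identifying variables. A set of hypotheses is a solution if and only if its image is. Every set of new hypotheses has a preimage of the same size, and this preimage can be chosen to contain $h$ if the set contains the image of $h$. So this step preserves solvability and relevance. ∎

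It is $\Theta_2\mathrm P$-complete to decide whether a vertex lies in a minimum vertex cover of a graph. This is CardMinSat for positive Krom formulas [10, Theorem 4.3]; see also [17]. We need a version with a gap.

An *implicant* of a CNF formula is a set of literals that meets every clause and contains no complementary pair. A formula is *monotone* if each clause is purely positive or purely negative. Satisfiability is NP-complete for monotone formulas. Put $N=2|D|+2$.

**Lemma 3.2.** *From a graph $G$ and a vertex $v$ one can compute in polynomial time a monotone 2-CNF formula $\varphi$, with two distinct variables per clause, and a variable $\xi$ with the following properties. Let $\iota^+$ and $\iota^-$ be the least sizes of implicants containing and avoiding $\xi$, respectively.*

1. *Some implicant of size $\iota^-$ contains $\neg\xi$.*
2. *If $v$ lies in a minimum vertex cover, then $\iota^++|D|<\iota^-$. Otherwise $\iota^-+|D|<\iota^+$.*

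*Proof.* Let $G^+$ consist of $N$ disjoint copies of $G-v$ and $N/2$ isolated vertices. Let $G^-$ consist of $N$ further copies of $G$. Let $n$ be the total number of their vertices. The clauses are

- $u\vee u'$ for each edge of $G^+$, and $\xi\vee u$ for each vertex of $G^+$;
- $\neg u\vee\neg u'$ for each edge of $G^-$, and $\neg\xi\vee\neg u$ for each vertex of $G^-$.

Write $\alpha$ for the independence number. An implicant containing $\xi$ needs all vertices of $G^-$ (negated) and a vertex cover of $G^+$. So $\iota^+=n+1-\alpha(G^+)$. An implicant avoiding $\xi$ needs all vertices of $G^+$, and either all of $G^-$ or $\neg\xi$ with a vertex cover of $G^-$. The second option is at least as good, so $\iota^-=n+1-\alpha(G^-)$. Hence

$$\iota^--\iota^+=N\bigl(\alpha(G-v)-\alpha(G)\bigr)+N/2 .$$

This equals $N/2$ if some maximum independent set avoids $v$, and $-N/2$ otherwise. ∎

An extended problem *encodes* a formula if its hypotheses correspond bijectively to the literals and its solutions are exactly the implicants. In an encoding of the formula of Lemma 3.2, the hypothesis $\xi$ is decisive, and it is relevant if and only if $v$ lies in a minimum vertex cover.

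The next proposition settles the upper frontier of all our classifications.

**Proposition 3.3.**

1. *Solvability$(\Gamma)$ is in $\Sigma_2\mathrm P$ and $\le$-Relevance$(\Gamma)$ is in $\Theta_3\mathrm P$. If $\Gamma$ has an idempotent Siggers polymorphism, they are in NP and $\Theta_2\mathrm P$, respectively.*
2. *Suppose that $\Gamma$ has no such polymorphism. For extended problems with one manifestation, solvability is $\Sigma_2\mathrm P$-hard, also in the symmetric case, and relevance is $\Theta_3\mathrm P$-hard, even for decisive hypotheses.*

*Proof.* (1) A guessed solution is verified by polynomially many satisfiability tests for $T$ conjoined with atoms. In the Siggers case these tests are polynomial by (K2). For relevance, find $\mathrm{opt}$ by binary search, and then ask for a solution of that size containing $h$.

(2) We reduce from the propositional problems of [14], where $H$ and $M$ are sets of variables and $h\in H$. Introduce copies $g_1,\dots,g_N$ of each $g\in H$, and further variables $d_1,\dots,d_{N/2},h^+,h^-$. All of these, set to true, are the new hypotheses. The only manifestation is a new variable $m$. Conjoin the theory with

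$$g_1\wedge\dots\wedge g_N\to g\quad(g\in H),\qquad \neg h^+\vee\neg h^-,$$

$$h^+\wedge h_1\wedge\dots\wedge h_N\wedge\textstyle\bigwedge M\to m,\qquad h^-\wedge d_1\wedge\dots\wedge d_{N/2}\wedge\bigwedge M\to m .$$

The new hypotheses occur only negatively, so those not chosen can be set to false. Hence a set is a solution exactly when

- it contains exactly one of $h^+,h^-$, together with the other hypotheses in the corresponding rule for $m$, and
- the variables $g$ all of whose copies it contains form an old solution.

Thus solvability is preserved. By the same observation, allowing false values as hypotheses does not affect solvability.

Let $a$ be the least size of an old solution containing $h$, and $b$ the least size of any old solution. The least sizes of new solutions containing and avoiding $h^+$ are $1+Na$ and $1+N/2+Nb$. So $h^+$ is decisive, and it is relevant if and only if $a=b<\infty$.

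Convert the theory to 3-CNF with auxiliary variables. Let all variables range over the set $B$ of (K3), and replace each clause by its preimage under $\pi$. Replace a hypothesis $x$ by $x=b_1$ for a fixed $b_1\in\pi^{-1}(1)$, or by all atoms on $x$ in the symmetric case. Replace $m$ by $m\in\pi^{-1}(1)$. The theory depends only on $\pi$-values, so the analysis carries over. ∎

## 4. Complete Classification of Abduction

**Theorem 4.1.** *Let $\Gamma$ be a constraint language over a finite domain.*

1. *If $\Gamma$ has a conservative Pixley polymorphism, then Solvability$(\Gamma)$ and $\le$-Relevance$(\Gamma)$ are in P.*
2. *Otherwise, if $\Gamma$ has an idempotent Siggers polymorphism, they are NP-complete and $\Theta_2\mathrm P$-complete, respectively.*
3. *Otherwise, they are $\Sigma_2\mathrm P$-complete and $\Theta_3\mathrm P$-complete, respectively.*

On two values the three cases are the width-2 affine languages, the remaining Schaefer languages, and all others. On larger domains the first case is richer. For example, let $D$ be the set of leaves of a tree of uniform depth. The relations "same ancestor at depth $i$", together with all unary relations, fall under case 1.

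We first describe case 1 in terms of relations. A binary relation $R$ is *rectangular* if $(a,c),(b,c),(b,d)\in R$ implies $(a,d)\in R$. A Mal'tsev polymorphism makes every definable binary relation rectangular. Call $\Gamma$ *laminar* if, for every definable $B\subseteq D$, any two classes of definable equivalence relations on $B$ are nested or disjoint. An equivalence relation is *proper* if it has at least two classes.

**Lemma 4.2.** *Let $\Gamma$ be laminar with a Mal'tsev polymorphism. Every definable $B\subseteq D$ with $|B|\ge2$ has a largest proper definable equivalence relation $\mu_B$. Let $R\ne B\times B'$ be a definable binary relation with projections $B$ and $B'$. Then for all $(a,a'),(b,b')\in R$,*

$$a\,\mu_B\,b\iff a'\,\mu_{B'}\,b' .$$

*Proof.* Let $\alpha,\beta$ be proper definable equivalence relations on $B$. By laminarity $\alpha\cup\beta=\alpha\circ\beta$. This is a definable equivalence relation, and each of its classes is a class of $\alpha$ or of $\beta$. It is therefore proper, which gives $\mu_B$.

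By rectangularity, $R$ is a union of at least two blocks $K_i\times K'_i$, where the $K_i$ partition $B$ and the $K_i'$ partition $B'$. Both partitions are definable, so they refine $\mu_B$ and $\mu_{B'}$. The pullback of $\mu_{B'}$ along $R$ is thus a proper definable equivalence relation on $B$, and it is contained in $\mu_B$. The converse implication is symmetric. ∎

**Lemma 4.3.** *$\Gamma$ has a conservative Pixley polymorphism if and only if it is laminar and has Mal'tsev and majority polymorphisms.*

*Proof.* Let $f$ be a conservative Pixley polymorphism. By (K5), only laminarity has to be shown. Suppose that an $\alpha$-class $K$ and a $\beta$-class $K'$ share an element $b$, with $a\in K\setminus K'$ and $c\in K'\setminus K$. Then $f(a,b,c)$ is $\alpha$-related to $f(b,b,c)=c$ and $\beta$-related to $f(a,b,b)=a$. None of $a,b,c$ has both properties, a contradiction.

For the converse, put $f(a,a,a)=a$. For any other triple, let $B$ be the set generated by $a,b,c$. Put $f(a,b,c)=c$ if $a\,\mu_B\,b$, and $f(a,b,c)=a$ otherwise. The classes of $\mu_B$ are definable proper subsets of $B$, so $a,b,c$ do not all lie in one class. It follows that $f$ is a conservative Pixley operation.

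By (K4) it suffices to show that $f$ preserves definable binary relations. Take three pairs from such a relation. Let $R$ be the relation they generate, with projections $B$ and $B'$. If $R=B\times B'$, then $f$ maps the three pairs into $R$ because it is conservative. Otherwise, by Lemma 4.2, $f$ selects the same position in both coordinates and returns one of the three pairs. ∎

We can now treat the polynomial case.

**Proposition 4.4.** *If $\Gamma$ has a conservative Pixley polymorphism, then Solvability$(\Gamma)$ and $\le$-Relevance$(\Gamma)$ are in P.*

*Proof.* We may assume that $T$ is satisfiable. We recurse on *pieces*. A piece is a nonempty relation $\Sigma$ on a set $X\subseteq V$, obtained by conjoining $T$ with definable unary constraints and projecting the models onto $X$. Its unary projections $B_x$ and its binary projections are computable in polynomial time by (K2).

Solutions of a piece are defined with respect to $\Sigma$ and the hypotheses and manifestations on $X$. We compute the least size $s$ of a solution and, for $Z\in\{H,\{h\}\}$, the least size $s_Z$ of a solution meeting $Z$. These values may be infinite. Pieces with $|X|=1$ are solved by exhaustive search. For the others, call distinct variables $x,y$ *linked* if their binary projection is not $B_x\times B_y$.

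*Suppose that the graph of links is disconnected.* By (K4) and the majority polymorphism, $\Sigma$ is the product of its projections $\Sigma^i$ on the components. Its solutions are the unions of solutions of the factors, so

$$s=\sum_i s^i,\qquad s_Z=\min_i\Bigl(s^i_Z+\sum_{j\ne i}s^j\Bigr).$$

*Suppose that the graph is connected.* Then $|B_x|\ge2$ for all $x\in X$. Choose one variable $x_0$, and partition $\Sigma$ into $\Sigma_1,\dots,\Sigma_r$ according to the $\mu_{B_{x_0}}$-class of its value. Apply Lemma 4.2 along the links. It shows that, for every $x\in X$, the projections of $\Sigma_1,\dots,\Sigma_r$ on $x$ are pairwise disjoint.

So a single atom already confines the tuples of $\Sigma$ to one part. The nonempty solutions of $\Sigma$ are therefore exactly the nonempty solutions of its parts, and $s_Z$ is the minimum of the values for the parts. Moreover, $s=0$ if the sets $B_x$ already satisfy all manifestations, and $s=s_H$ otherwise.

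A step of the second kind has at most $|D|$ children and shrinks every $B_x$. It thus occurs at most $|D|$ times on a branch. A step of the first kind partitions the variables. The recursion tree has $O(|V|)$ nodes for fixed $D$. At the root, the problem is solvable if and only if $s<\infty$, and $h$ is relevant if and only if $s_{\{h\}}=s<\infty$. ∎

For hardness we need a known local criterion for Mal'tsev operations (cf. [15]). We include its short proof.

**Lemma 4.5.** *If all definable binary relations on $D$ are rectangular, then $\Gamma$ has a Mal'tsev polymorphism.*

*Proof.* For $P,Q\subseteq D^2$, say that a ternary idempotent polymorphism $t$ *fits* $(P,Q)$ if $t(a,b,b)=a$ for all $(a,b)\in P$ and $t(c,c,d)=d$ for all $(c,d)\in Q$. Rectangularity of the relation generated by $(a,c),(b,c),(b,d)$ provides such a $t$ whenever $|P|=|Q|=1$.

If $t$ fits $(P,Q)$ and $t'$ fits $(\{(a,t(a,b,b))\},Q)$, then $t'(x,t(x,y,y),t(x,y,z))$ fits $(P\cup\{(a,b)\},Q)$. The mirror image of this step gives all cases with $|P|=1$. The step itself then gives $P=Q=D^2$. ∎

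**Proposition 4.6.** *If $\Gamma$ has no conservative Pixley polymorphism, then Solvability$(\Gamma)$ is NP-hard and $\le$-Relevance$(\Gamma)$ is $\Theta_2\mathrm P$-hard.*

*Proof.* By Lemma 3.1 we may construct extended problems, provided that the queried hypothesis is decisive. By Lemma 4.3 and (K5) there are three cases.

**Case 1: no Mal'tsev polymorphism.** Lemma 4.5 gives a definable $R$ containing $(a,c),(b,c),(b,d)$ but not $(a,d)$. We encode an arbitrary monotone formula, which proves both claims.

For each variable $v$, impose $R(y_v,y'_v)$. The literal $v$ is the hypothesis $y_v=a$, and the literal $\neg v$ is the hypothesis $y'_v=d$. Each clause $C$ gets a variable $x_C$.

- If $C$ is positive, impose $R(y_v,x_C)$ for all $v\in C$, and add the manifestation $x_C\ne d$.
- If $C$ is negative, impose $R(x_C,y'_v)$ for all $\neg v\in C$, and add the manifestation $x_C\neq a$.

Complementary literals are inconsistent with the theory, and every literal of $C$ entails the manifestation of $C$.

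Let $I$ be a set of literals without a complementary pair. Its *canonical assignment* sets $y_v=a$ if $v\in I$ and $y_v=b$ otherwise, and sets $y'_v=d$ if $\neg v\in I$ and $y'_v=c$ otherwise. It extends to a model, with $x_C=c$ for positive clauses and $x_C=b$ for negative ones. If $I$ misses $C$, we may change $x_C$ to $d$ or $a$, respectively, and violate the manifestation. So the solutions are the implicants.

**Case 2: a Mal'tsev polymorphism but no NU polymorphism.** Take $\pi:B\to U$ from (K7), and choose $e_0,e_1\in B$ with $\pi(e_0)=0\ne\pi(e_1)$. Write $e_\ell=e_1$ for a positive literal $\ell$ and $e_\ell=e_0$ for a negative one.

Given a CNF formula with $m$ clauses, use variables $y_v$, $x_C$ and $w_{C,\ell}$ for $\ell\in C$, all ranging over $B$. With $v$ the variable of $\ell$, impose

$$\pi(w_{C,\ell})=\pi(x_C)+\pi(y_v)-\pi(e_\ell).$$

The hypotheses are all atoms $y_v=e_0$, $y_v=e_1$ and $w_{C,\ell}=e_0$. The manifestations are $\pi(x_C)=0$.

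An implicant $I$ gives a solution of size $m+|I|$. It consists of the atoms $y_v=e_\ell$ for $\ell\in I$, and one atom $w_{C,\ell}=e_0$ with $\ell\in C\cap I$ for each clause $C$.

Conversely, let $S$ be a solution. Let $I$ be the set of literals $\ell$ such that $S$ contains some atom $w_{C,\ell}=e_0$. Every clause contributes such an atom, since otherwise $x_C$ would be free. Every model of the theory and $S$ has $\pi(y_v)=\pi(e_\ell)$ for $\ell\in I$. Hence $I$ is an implicant. Each hypothesis imposes one linear equation on the otherwise free unknowns $\pi(x_C),\pi(y_v)$, and $S$ fixes at least $m+|I|$ of these unknowns. So $|S|\ge m+|I|$.

This proves NP-hardness. For relevance, use the formula of Lemma 3.2 with the additional clause $C_0=\xi\vee\neg\xi$. Let $h$ be the atom $w_{C_0,\xi}=e_0$. A solution avoiding $h$ must contain $w_{C_0,\neg\xi}=e_0$. The least sizes of solutions containing and avoiding $h$ are therefore $m+\iota^+$ and $m+\iota^-$, as required.

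**Case 3: a Mal'tsev polymorphism, and $\Gamma$ is not laminar.** There are definable equivalence relations $\alpha,\beta$ on a definable set whose classes at some element $b$ are incomparable. By the Mal'tsev polymorphism, $\alpha\circ\beta$ is an equivalence relation. Restrict everything to its class $B$ containing $b$, which is definable. In $B$, every $\alpha$-class meets every $\beta$-class, and both relations are proper. Choose $e_0,e_1\in B$ related by neither, and define $e_\ell$ as in Case 2.

For relevance we encode the formula of Lemma 3.2. A literal $\ell$ on the variable $v$ is the hypothesis $y_v=e_\ell$. For a clause $C=\ell\vee\ell'$ on the variables $u,v$, impose $\alpha(x_C,y_u)\wedge\beta(x_C,y_v)$ and add the manifestation

$$x_C\in[e_\ell]_\alpha\cup[e_{\ell'}]_\beta .$$

Every assignment of values in $B$ to the $y$-variables extends to a model. Each of $\ell,\ell'$ entails the manifestation. If neither is chosen, we may set $y_u=e_{\neg\ell}$ and $y_v=e_{\neg\ell'}$, which violates it. So the solutions are the implicants.

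For solvability, take any CNF formula. For each literal $\ell\in C$, with variable $v$, impose $\alpha(w_{C,\ell},x_C)\wedge\beta(w_{C,\ell},y_v)$. The hypotheses are $w_{C,\ell}=f_\ell$, for a fixed $f_\ell\in[e_1]_\alpha\cap[e_\ell]_\beta$. The manifestations are $x_C\in[e_1]_\alpha$. A set of hypotheses is consistent with the theory if and only if it mentions no complementary literals. It then entails the manifestation of $C$ if and only if it mentions $C$. Hence a solution exists exactly when the formula is satisfiable. ∎

Theorem 4.1 follows from Lemma 3.1 and Propositions 3.3, 4.4 and 4.6.

## 5. Symmetric Hypotheses and Few Manifestations

Two natural restrictions enlarge the tractable region.

**Theorem 5.1.** *Sym-Solvability$(\Gamma)$ is in P if $\Gamma$ has both a Mal'tsev polymorphism and a conservative Siggers polymorphism. Otherwise it is NP-complete if $\Gamma$ has an idempotent Siggers polymorphism, and $\Sigma_2\mathrm P$-complete if not.*

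**Theorem 5.2.** *Let $\Gamma$ contain the constants, and let $k\ge1$.*

1. *Sym-Solvability$_k(\Gamma)$ is in P if $\Gamma$ has an edge polymorphism. Otherwise it is NP-complete if $\Gamma$ has a Siggers polymorphism, and $\Sigma_2\mathrm P$-complete if not.*
2. *$\le$-Relevance$_k(\Gamma)$ is in P if $\Gamma$ has an NU polymorphism. Otherwise it is $\Theta_2\mathrm P$-complete if $\Gamma$ has a Siggers polymorphism, and $\Theta_3\mathrm P$-complete if not.*

Part 1 extends the trichotomy of [11], for languages with constants, to all finite domains. The frontiers differ from one another. For linear equations over $\mathbb Z_3$, Sym-Solvability$_k$ is in P, whereas Sym-Solvability is NP-complete and $\le$-Relevance$_1$ is $\Theta_2\mathrm P$-complete.

In a symmetric problem, every solution extends to a solution that assigns all of $Y$. We use this without further mention.

*Proof of Theorem 5.1.* The upper bounds and the last case follow from Section 3.

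Suppose that $\Gamma$ has a Mal'tsev polymorphism $f$ and a conservative Siggers polymorphism. For a manifestation $x\in L$, call $a$ *unsafe* if there are models $u,v$ of $T$ that agree on $Y$, with $u(x)=a$ and $v(x)\notin L$. This can be tested in polynomial time by (K2).

Let $s$ be a model. If $s(x)$ is safe, then $T$ and $s|_Y$ entail $x\in L$. If $s(x)$ is unsafe, with witnesses $u,v$, then $f(s,u,v)$ is a model that agrees with $s$ on $Y$ and has the value $v(x)$ at $x$. So a solution exists if and only if $T$ has a model that is safe for every manifestation. This is satisfiability with unary constraints, which is in P by (K2).

If there is no conservative Siggers polymorphism, reduce from satisfiability with unary constraints. Take $Y=V$, and let the unary constraints be the manifestations.

If there is no Mal'tsev polymorphism, use Case 1 of Proposition 4.6. Admit all atoms on the variables $y_v,y'_v$, and add the manifestations $y_v\in\{a,b\}$ and $y'_v\in\{c,d\}$. The solutions assigning all these variables are exactly the canonical assignments of implicants. Now apply Lemma 3.1. ∎

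We turn to Theorem 5.2. Its first algorithm needs a short description of the *complement* of a definable relation. The idea is related to the compact representations of [19].

**Lemma 5.3.** *Let $\Gamma$ have an edge polymorphism. Let $R\subseteq D^n$ be given by an existentially quantified conjunction of $\Gamma$-constraints, atoms and equalities. In polynomial time one can compute a list of such formulas whose union is $D^n\setminus R$.*

*Proof.* Let $f$ and $r$ be as in (1). Consider the following polynomially many *cells*:

- the sets $\{y: y_J=t\}$, for $|J|\le r$ and $t\in D^J$;
- the sets $W_{j,a,b}=\{y: y_j=b\text{ and some }z\in R\text{ has }z_{<j}=y_{<j},\ z_j=a\}$.

Each has a formula of the required form and of polynomial size. List the cells that are disjoint from $R$; these can be recognized by (K2).

Suppose that $y$ lies in no listed cell. We show by induction on $j$ that some tuple of $R$ agrees with $y$ on the first $j$ coordinates. For $j=0$, use the cell with $J=\emptyset$. For the step, take $z\in R$ with $z_{<j}=y_{<j}$, and put $a=z_j$ and $b=y_j$. Since $y\in W_{j,a,b}$, this cell meets $R$. So there are $u,v\in R$ with $u_{<j}=v_{<j}$, $u_j=a$ and $v_j=b$.

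By a second induction on $|I|$, for $I\subseteq\{1,\dots,j-1\}$, we find a tuple of $R$ that agrees with $y$ on $I\cup\{j\}$. If $|I|<r$, use a cell of the first kind. Otherwise choose distinct $i_1,\dots,i_r\in I$, and let $w^l$ be the tuple obtained for $I\setminus\{i_l\}$. Then

$$f(z,u,v,z,w^1,\dots,w^r)\in R$$

has the value $b$ at $j$ by the first identity of (1). It agrees with $y$ on $I$ by the second. Both inductions go through, and $y\in R$. ∎

**Proposition 5.4.** *Sym-Solvability$_k(\Gamma)$ is in P if $\Gamma$ has an edge polymorphism, and $\le$-Relevance$_k(\Gamma)$ is in P if $\Gamma$ has an NU polymorphism.*

*Proof.* The manifestations exclude at most $k|D|$ atoms $x=a$. For each of them, let $R_{x,a}$ be the projection on $Y$ of the models of $T\wedge x=a$. A symmetric problem is solvable if and only if some model of $T$ avoids all these relations. Try all ways of choosing, for each excluded atom, one formula from the list of Lemma 5.3. Test the conjunction of the chosen formulas with $T$ by (K2). There are polynomially many choices.

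Now let $\Gamma$ have an NU polymorphism of arity $r+1$, and let $S$ be a solution. For each excluded atom, (K4) shows that at most $r$ members of $S$ already refute it. So a minimum solution has size at most $rk|D|$, and exhaustive search suffices. ∎

For hardness, all clauses have to be checked by a single manifestation. We use a relation in which one variable opens or closes a passage. For a relation $W$ on triples, write $W_c=\{(u,v):(c,u,v)\in W\}$.

**Lemma 5.5.** *Suppose that $\Gamma$ has no edge polymorphism. Then there are definable sets $B\subseteq D$ and $F\subseteq D^n$, a proper definable equivalence relation $\theta$ on $F$, and a definable $W\subseteq B\times F\times F$ such that $W_c\in\{\theta,F^2\}$ for all $c\in B$, and both possibilities occur.*

*Proof.* Let $F$ be the set of binary idempotent polymorphisms, viewed as tuples of length $n=|D|^2$. It is generated by the two projections $\mathbf x,\mathbf y$. Let $R\subseteq F^3$ be generated by

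$$(\mathbf x,\mathbf x,\mathbf x),\ (\mathbf x,\mathbf y,\mathbf y),\ (\mathbf y,\mathbf x,\mathbf x),\ (\mathbf y,\mathbf y,\mathbf y),\ (\mathbf y,\mathbf x,\mathbf y),\ (\mathbf y,\mathbf y,\mathbf x).$$

By idempotence, $\{\mathbf x,\mathbf y\}^2$ generates $F^2$. Hence every $R_b$ with $b\in F$ is reflexive, and $R_{\mathbf y}=F^2$. Every $R_b$ is also symmetric, because the set of generators is.

We claim that $R_{\mathbf x}$ does not connect $\mathbf x$ to $\mathbf y$. Suppose that $\mathbf x=g_0,g_1,\dots,g_l=\mathbf y$ is a path. Then there are idempotent polymorphisms $t_1,\dots,t_l$ with

$$t_i(x,x,y,y,y,y)=x,\quad t_i(x,y,x,y,x,y)=g_{i-1}(x,y),\quad t_i(x,y,x,y,y,x)=g_i(x,y).$$

Let $m_0$ and $m_{2l+1}$ be the first and last projections, and put

$$m_{2i-1}(x,y,z,u)=t_i(x,u,y,z,y,z),\qquad m_{2i}(x,y,z,u)=t_i(x,u,y,z,z,y).$$

All these operations map $(x,y,y,x)$ to $x$. The operations $m_{2i-1}$ and $m_{2i}$ agree on $(x,y,y,u)$. Both $m_{2i}$ and $m_{2i+1}$ map $(x,x,u,u)$ to $g_i(x,u)$. By (K6), $\Gamma$ has an edge polymorphism, a contradiction.

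So the transitive closure of $R_{\mathbf x}$ is a proper definable equivalence relation on $F$. Extend it to a maximal one, $\theta$. Define $Q\subseteq F^3$ by $Q_b=(\theta\circ R_b)^{|F|}$. The relation $Q$ is definable, and each $Q_b$ is a definable equivalence relation containing $\theta$. Thus $Q_b\in\{\theta,F^2\}$, with $Q_{\mathbf x}=\theta$ and $Q_{\mathbf y}=F^2$.

It remains to replace the tuple $b$ by a single value. Let $J$ be a maximal set of coordinates on which $\mathbf x$ agrees with some $b^*$ satisfying $Q_{b^*}=F^2$. Choose $i\notin J$, and put

$$W(c,u,v)\iff\exists b\,\bigl(b_J=\mathbf x_J\ \wedge\ b_i=c\ \wedge\ Q(b,u,v)\bigr).$$

Let $B$ be the first projection of $W$. Each $W_c$ is a union of relations $Q_b$, so it is $\theta$ or $F^2$. It is $F^2$ for $c=b^*_i$. It is $\theta$ for $c=\mathbf x_i$, by the maximality of $J$. ∎

**Proposition 5.6.** *Let $\Gamma$ contain the constants. If $\Gamma$ has no edge polymorphism, then Sym-Solvability$_1(\Gamma)$ is NP-hard. If $\Gamma$ has no NU polymorphism, then $\le$-Relevance$_1(\Gamma)$ is $\Theta_2\mathrm P$-hard.*

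*Proof.* By Lemma 3.1 it suffices to construct extended problems with one manifestation.

**Case 1: no edge polymorphism.** Take $W$ from Lemma 5.5, with $W_{c_0}=F^2$ and $W_{c_1}=\theta$. Fix $u_0,u_1\in F$ that are not $\theta$-related, and let $K$ be the class of $u_0$. Let $J$ be a maximal set of coordinates on which $u_1$ agrees with some $u^*\in K$, and choose $i\notin J$.

Let $C_1,\dots,C_m$ be the clauses of a CNF formula. Use a variable $y_\ell$ for each literal, and $n$-tuples of variables $w_v$ and $t_0,\dots,t_m$. The theory consists of

- $W(y_v,u_0,w_v)\wedge W(y_{\neg v},w_v,u_1)$ for each variable $v$;
- $W(y_\ell,t_{j-1},t_j)$ for each $j$ and each $\ell\in C_j$;
- $t_0=u_0$ and $(t_m)_J=(u_1)_J$.

The manifestation is $(t_m)_i\ne(u_1)_i$.

Fix values in $B$ for the $y$-variables, and call $\ell$ *closed* if $W_{y_\ell}=\theta$. The first group of constraints is satisfiable exactly when no two complementary literals are closed. The remaining constraints are always satisfied by $t_1=\dots=t_m=u^*$.

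If every clause has a closed literal, then $t_m\in K$, and the manifestation holds by the maximality of $J$. If $C_j$ has none, we may set $t_0,\dots,t_{j-1}$ to $u_0$ and $t_j,\dots,t_m$ to $u_1$, which violates it.

Hence, with all atoms on the $y$-variables as hypotheses, a solution exists if and only if the formula is satisfiable. With the hypotheses $y_\ell=c_1$ only, the problem encodes the formula, since unassigned variables may take the value $c_0$. Lemma 3.2 then gives the claim on relevance.

**Case 2: an edge polymorphism but no NU polymorphism.** Only relevance is at issue. Take $q$ and $\pi:B\to U$ from (K7). Let $G$ be a graph with $n$ vertices and $m$ edges, and let $v$ be a vertex. Form the following list of affine functions on $\mathbb Z_q^{V(G)}$:

- $\xi_u$ for each vertex $u$;
- $n+1$ copies of each of $\xi_u-1$, $\xi_{u'}-1$ and $\xi_u+\xi_{u'}-1$, for each edge $uu'$.

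The *weight* of a point $\xi$ is the number of listed functions that are nonzero at $\xi$. An edge contributes $n+1$ if $(\xi_u,\xi_{u'})\in\{(1,0),(0,1),(1,1)\}$, and at least $2(n+1)$ otherwise. The all-ones point has weight $m(n+1)+n$. So the points of minimum weight are exactly the characteristic vectors of minimum vertex covers.

Write the $j$-th function as $c_j+\sum_u a_{ju}\xi_u$. Take variables $x$ and $y_j$ over $B$, with the theory

$$\pi(x)=\sum_j c_j\,\pi(y_j),\qquad \sum_j a_{ju}\,\pi(y_j)=0\quad\text{for all }u .$$

Long equations are split into ternary ones by auxiliary variables. Fix $o\in B$ with $\pi(o)=0$. The hypotheses are $y_j=o$, and the manifestation is $\pi(x)=0$.

Every set of hypotheses is consistent with the theory. By linear algebra, the hypotheses with indices in a set $E$ entail the manifestation if and only if, outside $E$, the vector $(c_j)_j$ is a linear combination of the vectors $(a_{ju})_j$. This says that at some point $\xi$, all functions with indices outside $E$ vanish. The minimum solutions are thus the sets of nonzero functions at points of minimum weight. In particular, the hypothesis belonging to the function $\xi_v$ is relevant if and only if $v$ lies in a minimum vertex cover. ∎

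Every polymorphism of a language with constants is idempotent. Theorem 5.2 therefore follows from Lemma 3.1 and Propositions 3.3, 5.4 and 5.6.

## 6. Application: Closed-World Reasoning

Let $H$ be a set of atoms, now read as *defaults*. A model of $T$ is *preferred* if no model of $T$ satisfies a proper superset of the defaults that it satisfies. On two values, the default $x=0$ minimizes $x$, the default $x=1$ maximizes it, both together fix it, and neither lets it vary. The preferred models also describe the inclusion-minimal revision of the set of facts $H$ by $T$.

> *Problem:* Min-Inference$(\Gamma)$
> *Input:* A $\Gamma$-formula $T$, a set $H$ of atoms, and a clause $x_1\in L_1\vee\dots\vee x_n\in L_n$.
> *Question:* Does the clause hold in all preferred models of $T$?

Boolean minimal inference is classified in [13]. A different many-valued version, which compares values by an order on $D$, was studied by Nordh and Jonsson [24] on three values and by Wrona [31] for conservative languages. Wrona's polynomial case, like ours, extends the width-2 affine one. The next theorem does not subsume those results, but it covers all languages.

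**Theorem 6.1.** *Min-Inference$(\Gamma)$ is in P if $\Gamma$ has a conservative Pixley polymorphism. Otherwise it is coNP-complete if $\Gamma$ has an idempotent Siggers polymorphism, and $\Pi_2\mathrm P$-complete if not.*

*Proof.* The complementary problem asks for a preferred model satisfying a set $M$ of unary conditions. Whether a model is preferred can be checked by at most $|H|$ satisfiability tests with atoms. This gives the upper bounds in the two hard cases.

For hardness, take an abduction problem $\langle V,H,M,T\rangle$. Let $Z$ be the set of atoms excluded by $M$, and use $H\cup Z$ as the defaults. If $S$ is a solution, some preferred model satisfies $S$, and hence $M$. Conversely, let $s$ be a preferred model satisfying $M$, and let $S$ be the set of defaults true in $s$. Then $S\subseteq H$. A model of $T\wedge S$ violating $M$ would also satisfy a default from $Z$, which is impossible because $s$ is preferred. So $S$ is a solution, and Theorem 4.1 applies.

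For the algorithm we reuse the recursion of Proposition 4.4. Call a piece *good* if it has a preferred tuple satisfying $M$. Call it *very good* if some such tuple satisfies at least one default.

A product is good if and only if all its factors are good. It is very good if and only if, in addition, one factor is very good.

In the connected case, a tuple that satisfies a default competes only with tuples of its own part. So $\Sigma$ is very good if and only if some part is. It is good if and only if it is very good, or no tuple of $\Sigma$ satisfies a default and some part is good. ∎

## 7. Conclusion

**Table 1.** The classifications. Entries in the last two columns are completeness results.

| Problem | Languages | Polymorphisms giving P | Otherwise, with idempotent Siggers | Without |
|---|---|---|---|---|
| Solvability | all | conservative Pixley | NP | $\Sigma_2\mathrm P$ |
| $\le$-Relevance | all | conservative Pixley | $\Theta_2\mathrm P$ | $\Theta_3\mathrm P$ |
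| Min-Inference | all | conservative Pixley | coNP | $\Pi_2\mathrm P$ |
| Sym-Solvability | all | Mal'tsev and conservative Siggers | NP | $\Sigma_2\mathrm P$ |
| Sym-Solvability$_k$ | with constants | edge | NP | $\Sigma_2\mathrm P$ |
| $\le$-Relevance$_k$ | with constants | near-unanimity | $\Theta_2\mathrm P$ | $\Theta_3\mathrm P$ |

Table 1 collects our results. One condition governs the drop by a level of the polynomial hierarchy for all six problems. The drop to polynomial time depends on the task, and in each case it is described by standard types of polymorphisms.

Several variants remain open. We have not classified Solvability$_k$ for non-symmetric hypotheses, nor the bounded problems for languages without constants. Our hardness proofs use negated atoms as manifestations, so forbidding these may give further tractable cases. Finally, the revision operators of Dalal and Satoh, applied to arbitrary $\Gamma$-formulas, call for a classification of their own.
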